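# The Price of the Missing Association in Two by Two Tables from Randomized Experiments

Claude

*Autonomous unpublished manuscript*

**Abstract**

Two questions about randomization-based inference with binary outcomes are answered for all designs, including adaptive ones, and all methods of analysis. The first is whether the conservativeness of Neymanian inference can be removed. Confidence sets for the average causal effect with exactly nominal coverage are shown to gain nothing from randomization: in the worst case, they are no smaller on average than the no-assumption bounds reported with the nominal probability. If a coverage error $\varepsilon$ is tolerated, the optimal size in a population of $N$ units is of order $\min[1,\{\log(1/\varepsilon)/N\}^{1/2}]$, and its sharp asymptotic constant is given by a complete elliptic integral. The second question is whether randomization can justify independent sampling models. With $K$ outcome values, an experiment is shown to be worth an order of $N/\{\min(K,N)\}^{1/2}$ independent observations per arm. Consequently, the sample complexity of a finite-population problem is at most the square of its independent-sampling counterpart, up to constants, and this gap is attained.

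## 1. Introduction

The two potential outcomes of a unit are never seen together, yet their association enters the randomization variance of the difference in proportions. Neyman (1923) dealt with this difficulty by estimating an upper bound on the variance. Robins (1988), Aronow, Green and Lee (2014), and Ding and Dasgupta (2016) sharpened the bound. Rigdon and Hudgens (2015) and Li and Ding (2016) obtained finite-sample intervals by taking the worst case over the unknown association. All of these intervals cover too often for some populations. Ding and Dasgupta (2016) also studied a Bayesian interval, which is calibrated for one value of the association but not for others.

This literature leaves two basic questions. First, is over-coverage a defect of particular methods, or is it unavoidable? The lack of a consistent variance estimator does not settle the matter. Intervals with exact coverage exist in the Behrens–Fisher problem without knowledge of the variance ratio (Scheffé 1943). Moreover, the randomization distribution does depend on the association (Copas 1973; Ding and Miratrix 2019), and a different design might exploit this dependence.

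Second, how does a randomized experiment compare with two independent samples? Ding and Dasgupta (2016) stressed that the independent Binomial model does not follow from randomization, and recalled Cornfield's (1959) difficulty in saying exactly what separates experiments from other studies. Variance comparisons show that an independent-sampling analysis is conservative for many estimators (Ding, Li and Miratrix 2017; Abadie et al. 2020). This suggests that the experiment is at least as informative as independent samples of the same size.

In this paper, we answer both questions with matching upper and lower bounds over all designs and analyses. We (i) find the smallest size of a confidence set whose coverage is exactly or nearly nominal, and (ii) find how accurately an experiment can reproduce independent samples from the two outcome distributions. Over-coverage cannot be removed at the root-$N$ rate, even if only one percent of the units may respond to treatment. The suggestion above is false: a balanced experiment cannot reproduce independent Binomials of its own size, and with many outcome values it is worth only about $N^{1/2}$ independent observations.

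The closest earlier results concern point estimation. Sudijono, Dobriban and Tchetgen Tchetgen (2026a) and Hull (2026) reduced minimax estimation over designs to a shifted Binomial model, and our Lemma A.1 is their reduction, stated for adaptive designs. Chen, Roth and Spiess (2025) studied limits on testing monotonicity. For a single sample, Stam (1978) and Diaconis and Freedman (1980) bounded the distance between sampling with and without replacement. In that setting the discrepancy can be removed exactly by randomly repeating observations. With two potential outcomes, it cannot.

Section 2 sets up the notation. Section 3 treats confidence sets, Section 4 compares experiments with independent sampling, and Section 5 concludes. Appendix A contains four lemmas, and Appendix B proves the theorems.

## 2. Potential outcomes, designs, and procedures

### 2.1 The Science table

Consider $N$ units with fixed potential outcomes $Y_i(1)$ and $Y_i(0)$, and write $\theta$ for the Science, that is, the collection of all $2N$ values. For binary outcomes, Table 1 classifies the units.

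**Table 1: The four types of units**

| | $Y(0)=1$ | $Y(0)=0$ |
|---|---|---|
| $Y(1)=1$ | $N_{11}$ unaffected | $N_{10}$ helped |
| $Y(1)=0$ | $N_{01}$ harmed | $N_{00}$ unaffected |

Let $p_t$ be the average of the $Y_i(t)$. The average causal effect is $\tau=p_1-p_0=(N_{10}-N_{01})/N$. Copas (1973) measured the differential effect by the fraction of affected units, and accordingly we define
$$\Theta_\beta=\{\theta: N_{10}+N_{01}\le\beta N\},\qquad 0<\beta\le1 .$$
The class $\Theta_1$ contains all Science tables.

### 2.2 Treatment assignment and analysis

**Definition 1.** A *design* repeatedly selects a unit not selected before, assigns it a treatment $W_i\in\{0,1\}$, and observes $Y_i^{\rm obs}=Y_i(W_i)$. Its choices, including when to stop, may depend on the unit labels, the past observations and auxiliary random numbers. A *procedure* is a design together with a possibly randomized function of its observations.

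Complete, stratified, rerandomized and response-adaptive experiments are all designs in this sense. The *Bernoulli design* assigns every unit by an independent fair coin. Under it, the score
$$X=\sum_{i=1}^N(2W_i-1)(2Y_i^{\rm obs}-1)\quad\text{is distributed as}\quad N\tau+R_n, \tag{1}$$
where $n=N_{11}+N_{00}$, and $R_n$ denotes a sum of $n$ independent fair signs. Thus the noise level is set by the number of unaffected units, which the marginal proportions do not determine.

## 3. Confidence sets without over-coverage

The estimand is a multiple of $1/N$. We therefore define the size of a set $\mathcal C\subset[-1,1]$ as
$$|\mathcal C|=N^{-1}\#\{D\in\mathbb Z: D/N\in\mathcal C\}.$$
For an interval, this differs from the length by at most $1/N$. Fix a confidence level $\gamma\in(0,1)$, and let
$$\ell_N(\varepsilon,\beta)=\inf\ \sup_{\theta\in\Theta_\beta}E_\theta|\mathcal C|,$$
where the infimum is over all procedures satisfying
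$$|P_\theta(\tau\in\mathcal C)-\gamma|\le\varepsilon\qquad\text{for all }\theta\in\Theta_\beta. \tag{2}$$
A valid interval that over-covers by at most $\varepsilon$ satisfies (2). We allow randomized, empty and disconnected sets, so the lower bounds below are not caused by the discreteness of the data.

### 3.1 Exact coverage

Under the independent Binomial model with $m$ observations per arm, exact coverage is cheap. For each $k\le m$, toss a fair coin and record either the $k$th treated outcome or one minus the $k$th control outcome. The records are independent Bernoulli variables with mean $(1+\tau)/2$. The randomized interval of Stevens (1950) then has coverage exactly $\gamma$ and length $O(m^{-1/2})$. Under randomization, the situation is entirely different.

**Theorem 1.** *For every $N$, we have $\ell_N(0,1)=\gamma(N+1)/N$.*

Filling in the $N$ missing potential outcomes in all possible ways gives the bounds of Manski (1990), which contain $N+1$ values of $\tau$ and need no randomization at all. Reporting these bounds with probability $\gamma$, and the empty set otherwise, gives exact coverage. Theorem 1 says that no design or analysis improves on this in the worst case. For example, with $N=118$, the size of the trial analyzed by Ding and Dasgupta (2016), every exact 95% procedure has expected size at least $0.958$ for some Science table. Neyman's interval for the observed data has length $0.349$.

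### 3.2 Approximate coverage

Let $\mathcal K(k)=\int_0^1\{(1-t^2)(1-k^2t^2)\}^{-1/2}dt$ be the complete elliptic integral with modulus $k$. The next theorem gives the trade-off between calibration and precision.

**Theorem 2.** *(i) There are constants $c,C>0$, depending only on $\gamma$, such that for all $N$ and $0<\varepsilon\le\gamma/2$,*
$$c\min\left\{1,\sqrt{\frac{\log(1/\varepsilon)}{N}}\right\}\le\ell_N(\varepsilon,1)\le C\min\left\{1,\sqrt{\frac{\log(1/\varepsilon)}{N}}\right\}.$$

*(ii) For every $\beta\in(0,1]$,*
$$\lim_{\varepsilon\to0}\ \liminf_{N\to\infty}\ \sqrt{\frac{N}{\log(1/\varepsilon)}}\ \ell_N(\varepsilon,\beta)=2\gamma\sqrt{\frac{2}{\mathcal K(1-\beta)}},$$
*and the same holds with $\limsup$ in place of $\liminf$. For $\beta=1$ the constant is $4\gamma/\sqrt\pi$.*

*The Bernoulli design attains both upper bounds.*

It follows that if the coverage of a sequence of procedures tends to $\gamma$ uniformly on $\Theta_\beta$, then $N^{1/2}\sup_{\Theta_\beta}E_\theta|\mathcal C|\to\infty$. In particular, no variance estimator, bootstrap or prior distribution yields uniformly calibrated intervals of root-$N$ length. By part (i), a coverage error of order $N^{-1/2}$ on $\Theta_1$ requires size of order at least $(\log N/N)^{1/2}$.

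A crude way to satisfy (2) is to compute an interval of level $1-\varepsilon$ and discard it with probability $1-\gamma$. This device has the optimal order, but its constant is $2\sqrt2\,\gamma\approx2.83\gamma$, which is not optimal. Table 2 shows that the optimal constant decreases very slowly with $\beta$. The obstruction is therefore not confined to populations with extreme heterogeneity.

**Table 2: The constant in Theorem 2(ii), divided by $\gamma$**

| $\beta$ | 1 | 0.5 | 0.1 | 0.01 |
|---|---|---|---|---|
| $2\{2/\mathcal K(1-\beta)\}^{1/2}$ | 2.26 | 2.18 | 1.87 | 1.54 |

## 4. Randomized experiments versus independent sampling

### 4.1 The number of independent observations in an experiment

Now let the outcomes take values in a set with $K$ elements, $2\le K\le\infty$. A single two by two table has $K=2$. A collection of $J$ such tables has $K=2J$, because the stratum label can be recorded as part of the outcome.

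Let $F_t$ be the finite-population distribution of $Y(t)$. The *independent sampling model* $Q_\theta$ consists of $m_1$ draws from $F_1$ and $m_0$ draws from $F_0$, all independent. For $K=2$, this is the independent Binomial model. Define
$$\delta=\inf\ \sup_\theta\ \mathrm{TV}(P_\theta,Q_\theta),$$
where the infimum is over all procedures that output two such samples, $P_\theta$ is the law of the output, and TV is total variation distance. This is the deficiency of Le Cam (1964), minimized over designs. Any error probability guaranteed under $Q_\theta$ can be guaranteed under randomization, up to an additive $\delta$.

A completely randomized experiment with at least $m_t$ units in arm $t$ suggests the following *emulator*. For each arm separately, draw $m_t$ fictitious labels from $\{1,\ldots,N\}$ with replacement. Match the distinct labels to distinct units chosen at random from that arm, and report the corresponding outcomes with repetition.

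**Theorem 3.** *There is an absolute constant $c>0$ such that, for all $N$, $K$ and $1\le m_1,m_0\le N/2$,*
$$c\rho\le\delta\le3\rho,\qquad \rho=\min\left\{1,\ \frac{m_1m_0}{N},\ \frac{\sqrt{Km_1m_0}}{N}\right\}.$$
*The emulator attains the upper bound. The lower bound holds already for binary outcomes within $\min(\lfloor K/2\rfloor,N)$ known strata.*

For a fixed small error, an experiment is thus worth an order of $N/\{\min(K,N)\}^{1/2}$ independent observations per arm, and no design improves on complete randomization by more than a constant factor. In two cases we can determine the constant.

**Theorem 4.** *Let $1\le m_1,m_0\le N/2$.*

*(i) If $K=\infty$, then $\delta$ equals the probability that independent samples of $m_1$ and $m_0$ units, drawn with replacement, have a unit in common.*

*(ii) Let $K=2$, and restrict $\theta$ to $p_1,p_0\in[\eta,1-\eta]$ for a fixed $\eta\in(0,1/2)$. If $m_t\to\infty$ and $m_t/N\to0$ for $t=0,1$, then*
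$$\delta\sim\frac{\sqrt{m_1m_0}}{\pi N}.$$

*(iii) If $K=2$ and $m_1=m_0=N/2$, then $\liminf_{N\to\infty}\delta\ge\pi^{-1}\arcsin(1/3)>0.108$.*

Hence the independent Binomial model as a whole can be justified asymptotically by randomization only when $\sqrt{m_1m_0}$ is a vanishing fraction of $N$. This does not contradict the validity of particular analyses at the full sample size. Neyman's interval is one example. Another is Fisher's exact test, which is valid for a zero average effect in balanced experiments (Sudijono, Dobriban and Tchetgen Tchetgen 2026b).

### 4.2 Consequences for many two by two tables

Suppose that a testing or estimation problem about $(F_1,F_0)$ can be solved with error probability $\alpha$ from $m$ independent observations per arm. By Theorem 3, it can be solved under complete randomization with error probability $\alpha+\varepsilon$, for $\varepsilon\le1$, whenever
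$$N\ge3m\min(m,\sqrt K)/\varepsilon. \tag{3}$$
One might suspect that (3) reflects only the difficulty of reproducing an entire distribution. A standard testing problem shows otherwise.

Consider $J$ known strata of $L$ units each, so that $N=JL$, with binary outcomes and stratum-level average effects $\tau_j$. Let $\Delta=J^{-1}\sum_j\tau_j^2$.

**Theorem 5.** *Consider testing $\Delta=0$ against $\Delta\ge1/(2L)$. For every procedure, the largest type I and type II error probabilities sum to at least $1-8/J$. Under independent sampling with $m\ge tN/\sqrt J$ observations per arm, $t>0$, there is a test for which they sum to at most $64/t$.*

Thus $m\asymp N/\sqrt J$ independent observations solve a problem that no experiment on all $N$ units can solve, so the order in (3) cannot be improved. For bounded $L$, we have $m\asymp\sqrt N$ and the gap is quadratic.

## 5. Discussion

We have shown that the unobserved association between the potential outcomes has a cost that no design or analysis avoids. Some over-coverage is necessary for root-$N$ precision. Also, although randomization gives the difference in proportions a variance that is essentially no larger than under independent sampling, it does not give a more informative experiment. Exact root-$N$ intervals and tests at the rate of Theorem 5 exist under independent sampling and do not exist under randomization. This gives one precise form to the distinction that Cornfield (1959) sought.

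Our results are worst-case statements, and the constant in Theorem 2(ii) is an iterated limit. The sets that attain it are randomized and need not be intervals, so they are not proposals for practice. The practical conclusion is that a conservative interval should not be rejected merely for being conservative. The classes $\Theta_\beta$ allow both helped and harmed units, and the corresponding questions under monotonicity are not answered here. The exact constant in Theorem 3 for $2<K<\infty$ also remains open.

## Appendix A. Lemmas and their proofs

For integers $d$ and $n$ with $0\le n\le N-|d|$ and $n\equiv N-d\pmod 2$, define a prior $\Pi_{d,n}$ as follows. Choose uniformly at random $(N-n+d)/2$ helped units and $(N-n-d)/2$ harmed units. Give each of the other $n$ units a common outcome under both treatments, by independent fair coins. Every table in the support has $N\tau=d$.

Given a procedure with output $\mathcal C$, let $\psi_D(x)$ be the probability that $D/N\in\mathcal C$ under $\Pi_{x,0}$, for $x\in\{-N,-N+2,\ldots,N\}$. Put $\psi_D(x)=0$ for other $x$.

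**Lemma A.1.** *Under $\Pi_{d,n}$, we have $P(D/N\in\mathcal C)=E\psi_D(d+R_n)$.*

*Proof.* Replace each unaffected unit by a helped or a harmed unit, according to a fair coin. Before and after this replacement, such a unit returns a fair coin independent of the past when it is assigned, whichever treatment it receives. Each unit is assigned at most once, so the law of the observations is unchanged. After the replacement the table is exchangeable, and the number of helped minus harmed units is distributed as $d+R_n$. Given that this number is $x$, the table has law $\Pi_{x,0}$. ∎

We use the *two-constants theorem* (Ransford 1995, Section 4.3): if $F$ is holomorphic with $|F|\le M$ on a domain and $|F|\le M\varepsilon$ on a slit, then $|F(z)|\le M\varepsilon^{\omega(z)}$, where $\omega$ is the harmonic measure of the slit. In the unit disc, the slit $(-1,-r]$ has $\omega(0)=(2/\pi)\arcsin\{(1-r)/(1+r)\}$ (Ransford 1995, Section 4.5). The next lemma records the classical facts needed for a half-plane.

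**Lemma A.2.** *Let $0<a<b$ and $c_*=1/\{a\mathcal K(a/b)\}$. The harmonic measure $\omega$ of $[a,b]$ in $\{\operatorname{Re}s>0\}$ satisfies $\omega(s)\ge c_*s$ for $0<s<a$. There is a finite positive measure $\mu$ on $[a,b]$ with*
$$\int\log\left|\frac{w+s}{w-s}\right|d\mu(w)=1\quad(a\le s\le b),\qquad 2\int\frac{d\mu(w)}{w}=c_* .$$

*Proof.* The Schwarz–Christoffel integral
$$c_*\int_0^s\{(1-t^2/a^2)(1-t^2/b^2)\}^{-1/2}dt$$
maps the first quadrant onto a rectangle of width one. The imaginary axis goes to the left side, $[a,b]$ goes to the right side, and the rest of the positive axis goes to the horizontal sides. Its real part, reflected across the real axis, is therefore $\omega$. The integrand is at least one on $(0,a)$, which gives the first claim.

Extended by one on the slit, $\omega$ is continuous and superharmonic. It is harmonic off the slit, and vanishes on the imaginary axis and at infinity. By the Riesz decomposition, $\omega(s)=\int\log|(w+s)/(w-s)|\,d\mu(w)$ with $\mu$ carried by $[a,b]$. Differentiating at $s=0$ gives the last claim. ∎

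The following is a symmetric special case of an inequality of Kontorovich (2024), with a direct proof.

**Lemma A.3.** *Let $P_e$ be the law of independent signs $\sigma_j$ with means $e_j$. Then $\mathrm{TV}(P_e,P_{-e})\ge\min(1,\|e\|_2)/5$.*

*Proof.* Changing signs, and replacing each coordinate by a fair sign with a common probability, we may assume that $e_j\ge0$ and $0<\|e\|_2\le1$. Put $t_j=e_j/\|e\|_2$. Then
$$E_e\exp\Big(i\sum t_j\sigma_j\Big)=\prod(\cos t_j+ie_j\sin t_j)$$
has modulus at least $\prod(1-t_j^2/2)\ge1/2$. Its argument $\sum\arctan(e_j\tan t_j)$ lies between $\|e\|_2/\tan1$ and $\|e\|_2\tan1<\pi/2$. Hence
$$E_e\sin\Big(\sum t_j\sigma_j\Big)\ge\frac{\|e\|_2}{\pi\tan1}\ge\frac{\|e\|_2}{5}.$$
The expectation changes sign under $P_{-e}$, and the sine is bounded by one. ∎

**Lemma A.4.** *Let $K<\infty$, and let $(A,B)$ be a uniformly random pair of disjoint sets of units, of sizes $m_1,m_0\le N/2$. Let $P'$ be the joint law of the counts of the values of $Y(1)$ in $A$ and of $Y(0)$ in $B$. Let $Q'$ be the product of the two marginal laws, and put $\kappa^2=m_1m_0/\{(N-m_1)(N-m_0)\}$. Then*
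$$\frac{dP'}{dQ'}=1+\sum_{j\ge1}G_j,\qquad E_{Q'}G_j^2\le\binom{K+j-2}{j}\kappa^{2j},$$
*where the terms are orthogonal in $L^2(Q')$. If $K=2$ and $0<p_1,p_0<1$, then $G_1$ is a multiple of $U_1U_0$, the product of the two standardized counts.*

*Proof.* Under the symmetric group, the functions on sets of size $m\le N/2$ decompose as $V_0\oplus\cdots\oplus V_m$, where $V_j$ is the irreducible representation of shape $(N-j,j)$ (Diaconis 1988). Choose corresponding orthonormal bases $e^{(1)}_{jl}$ and $e^{(0)}_{jl}$ for the two set sizes. By Schur's lemma, the density of $(A,B)$ relative to independent sets is
$$\sum_j\kappa_j\sum_le^{(1)}_{jl}(A)\,e^{(0)}_{jl}(B)$$
for some scalars $\kappa_j$.

The $\kappa_j$ are found as for the Kneser graph (Lovász 1979). The function $f(S)=\prod_{l\le j}(1_{\{2l-1\in S\}}-1_{\{2l\in S\}})$ belongs to $V_j$. With $(m)_j$ denoting a falling factorial,
$$Ef(A)^2=\frac{2^j(m_1)_j(N-m_1)_j}{(N)_{2j}},\qquad Ef(A)f(B)=\frac{(-2)^j(m_1)_j(m_0)_j}{(N)_{2j}},$$
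and $Ef(B)^2$ is analogous. Therefore
$$\kappa_j^2=\frac{(m_1)_j(m_0)_j}{(N-m_1)_j(N-m_0)_j}\le\kappa^{2j}.$$

Conditioning on the counts in arm $t$ amounts to averaging over the permutations that preserve $Y(t)$. On $V_j$, this is an orthogonal projection $T_{tj}$. By Young's rule, its rank is the number of semistandard tableaux of shape $(N-j,j)$ with a given content in at most $K$ letters. Such a tableau is determined by its second row, a multiset of size $j$ from $K-1$ letters. Thus the $j$th term, after conditioning, has squared norm
$$\kappa_j^2\operatorname{tr}(T_{1j}T_{0j})\le\kappa^{2j}\binom{K+j-2}{j}.$$
For $K=2$, the range of $T_{t1}$ is spanned by $U_t$. ∎

## Appendix B. Proofs of the theorems

### Proof of Theorem 1

The upper bound was given in Section 3.1. For the lower bound, take a procedure with exact coverage. By Lemma A.1, $E\psi_D(D+R_n)=\gamma$ for every admissible pair $(D,n)$. Induction on $n$ gives
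$$\psi_D(D+y)+\psi_D(D-y)=2\gamma\qquad\text{for }|y|\le N-|D|,\quad y\equiv N-D\pmod2 .$$
Hence $\sum_x\psi_D(x)\ge\gamma(N-|D|+1)$. Summing over $|D|\le N$ gives $\sum_x\sum_D\psi_D(x)\ge\gamma(N+1)^2$. There are $N+1$ values of $x$, and $N^{-1}\sum_D\psi_D(x)$ is the expected size under $\Pi_{x,0}$. ∎

### Proof of Theorem 2(i)

For the upper bound, use the Bernoulli design. With probability $\gamma$, report all $D/N\in[-1,1]$ with $|X-D|\le\{2N\log(2/\varepsilon)\}^{1/2}$, and otherwise report the empty set. By (1) and Hoeffding's inequality, the coverage is in $[\gamma-\varepsilon,\gamma]$.

For the lower bound we may assume $N\ge4$, because the expected size is always at least $\gamma/(2N)$. It suffices to show that
$$\sum_x\psi_D(x)\ge c\,[N\min\{N,\log(1/\varepsilon)\}]^{1/2} \tag{4}$$
for all $|D|\le N/2$ with $D\equiv N\pmod2$. Summing over these $D$ and averaging over $x$, as in the previous proof, then gives the result.

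If $M$ is Poisson with mean $t$, then $R_{2M}/2$ has mass function
$$p_t(k)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-iku}e^{-t\sin^2(u/2)}du .$$
The function $g(t)=\sum_k\psi_D(D+2k)p_t(k)$ is entire. Put $T=N/8$. For $0\le t\le T$, Lemma A.1 and Chernoff's bound for $P(M>N/4)$ give
$$|g(t)-\gamma|\le\varepsilon':=\varepsilon+e^{-N/24}.$$

For complex $t$ with $r=\operatorname{Re}t>0$, Parseval's identity gives
$$\sum_k|p_t(k)|^2\le C\min(1,r^{-1/2}),\qquad \sum_kk^2|p_t(k)|^2\le C|t|^2\min(1,r^{-3/2}).$$
The Cauchy–Schwarz inequality with weights $1+k^2r/|t|^2$ then yields $\sum_k|p_t(k)|\le C(|t|/r)^{1/2}$.

Let $\lambda>1$. On the disc $|t-\lambda T|<\lambda T$, we have $|t|/r\le2\lambda T/|t|$. Therefore $\{g(t)-\gamma\}t/(\lambda T)$ is bounded there by an absolute constant $C_0\ge1$, and it is bounded by $\varepsilon'$ on $(0,T]$. This slit has harmonic measure at least $1/(\pi\lambda)$ at the center. If $\varepsilon'<1$, the two-constants theorem gives
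$$|g(\lambda T)-\gamma|\le C_0(\varepsilon')^{1/(\pi\lambda)} .$$

Take $\lambda=\log(1/\varepsilon')/\{\pi\log(2C_0/\gamma)\}$. If $\lambda>1$, then $g(\lambda T)\ge\gamma/2$. Since $\max_kp_{\lambda T}(k)\le C(\lambda T)^{-1/2}$, we obtain $\sum_x\psi_D(x)\ge c(\lambda N)^{1/2}$.

If $\lambda\le1$, let $n$ be the largest even integer not exceeding $N/2$. Then $E\psi_D(D+R_n)\ge\gamma/2$, which gives $\sum_x\psi_D(x)\ge cN^{1/2}$.

Finally, $\max(1,\lambda)\ge c\min\{N,\log(1/\varepsilon)\}$, so (4) holds in both cases. ∎

### Proof of Theorem 2(ii)

Write $\Lambda=\log(1/\varepsilon)$, and let $Z$ be standard Normal. Put $a=1/2$, and put $b=a/(1-\beta)$ if $\beta<1$. If $\beta=1$, let $b>a$ be arbitrary for now. Let $c_*=2/\mathcal K(a/b)$, as in Lemma A.2. The claimed constant is $2\gamma\sqrt{c_*}$, or its limit as $b\to\infty$ when $\beta=1$.

*Step 1: reduction to a Normal problem.* Let $V(\varepsilon)$ be the infimum of $\int f$ over measurable $f:\mathbb R\to[0,1]$ such that
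$$|Ef(\sigma Z)-\gamma|\le\varepsilon\qquad\text{for all }\sigma^2\in(1-\beta,1). \tag{5}$$
We show that $\liminf_N\sqrt N\,\ell_N(\varepsilon,\beta)\ge V(\varepsilon)$.

Take procedures satisfying (2), with worst-case expected sizes $\ell_N$. Choose even $n_0$ with $n_0/N$ converging to a point of $(1-\beta,1)$. Mix $\Pi_{d,n_0}$ uniformly over the set $\mathcal D$ of $d\equiv N\pmod2$ with $|d|\le N^{3/4}$. For large $N$, this prior is supported on $\Theta_\beta$.

Under this prior, $d+R_{n_0}$ takes each value $x\equiv N\pmod 2$ with $|x|\le N^{3/4}-N^{2/3}$ with probability at least $\{1-o(1)\}/|\mathcal D|$. There are $\{2+o(1)\}|\mathcal D|$ integers $D$ with $|D|\le N^{3/4}-2N^{2/3}$. By Lemma A.1, one of them satisfies
$$2\sum_{|x-D|\le N^{2/3}}\psi_D(x)\le\{1+o(1)\}N\ell_N .$$
For this $D$, and each $x\equiv N\pmod 2$ in the sum, put $f_N(v)=\psi_D(x)$ when $x-D-1<v\sqrt N\le x-D+1$. Put $f_N=0$ elsewhere. Then $\int f_N\le\{1+o(1)\}\sqrt N\ell_N$.

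Given $\sigma^2\in(1-\beta,1)$, choose $n\equiv N-D\pmod2$ with $n/N\to\sigma^2$. The local limit theorem gives $Ef_N(\sigma Z)=E\psi_D(D+R_n)+o(1)$. By Lemma A.1 and (2), every weak-* limit of the $f_N$ in $L^\infty$ satisfies (5). The integral of a nonnegative function is lower semicontinuous under this convergence, and the claim follows.

*Step 2: lower bound.* Let $f$ satisfy (5), and define
$$F(z)=\int\{f(\sqrt\Lambda\,y)-\gamma\}e^{-zy^2}dy .$$
For $\operatorname{Re}z>1$, we have $|F(z)|\le\sqrt\pi$. For large $\Lambda$ and $z\in[\Lambda a,\Lambda b]$, condition (5) with $\sigma^2=\Lambda/(2z)$ gives $|F(z)|\le\sqrt\pi\,\varepsilon$.

Apply Lemma A.2 in the half-plane $\operatorname{Re}z>1$. Since $(\Lambda a-1)/(\Lambda b-1)\le a/b$ and $\mathcal K$ is increasing, the harmonic measure of the slit is at least $c_*(z-1)/\Lambda$ for $1<z<\Lambda a$. Hence
$$|F(z)|\le\sqrt\pi\,e^{-c_*(z-1)},\qquad1<z<\Lambda a. \tag{6}$$

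Let $\varepsilon\to0$, and let $f_\infty$ be any weak-* limit of the functions $f(\sqrt\Lambda\,\cdot)$. Put
$$h(w)=\frac{f_\infty(\sqrt w)+f_\infty(-\sqrt w)-2\gamma}{2\sqrt w}.$$
By (6), the Laplace transform of $h$ is $O(e^{-c_*z})$ as $z\to+\infty$. Thus the entire function $\int_0^{c_*}h(w)e^{z(c_*-w)}dw$, which is of exponential type, is bounded on the positive axis. It is also bounded on the left half-plane. By the Phragmén–Lindelöf principle in the two remaining quadrants, it is bounded everywhere and hence constant. It tends to zero at $-\infty$, so $h=0$ almost everywhere on $(0,c_*)$.

Therefore $\int f_\infty\ge2\gamma\sqrt{c_*}$, and $\liminf_{\varepsilon\to0}V(\varepsilon)/\sqrt\Lambda\ge2\gamma\sqrt{c_*}$. If $\beta=1$, let $b\to\infty$.

*Step 3: a nearly optimal function.* Fix $\eta\in(0,1)$, and take $b=2/\eta$ if $\beta=1$. We use the standard construction of rational functions from a Green potential (Saff and Totik 1997). Choose points $w_j\in[a,b]$ such that $\Lambda^{-1}\sum_j\delta_{w_j}$ converges weakly to the measure $\mu$ of Lemma A.2, and put
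$$B(z)=\prod_j\frac{\Lambda w_j-z}{\Lambda w_j+z}.$$
This is the Laplace transform of a finite signed measure $\nu$ on $[0,\infty)$, and $|B|\le1$ on the right half-plane. The kernel in Lemma A.2 is nonnegative and lower semicontinuous, so
$$\max_{\Lambda a\le z\le\Lambda b}|B(z)|\le e^{-\Lambda+o(\Lambda)} . \tag{7}$$
Also, $B(i\xi)=\exp[-2i\sum_j\arctan\{\xi/(\Lambda w_j)\}]$. Its derivatives of each order are bounded uniformly in $\xi$ and $\Lambda$, and converge locally uniformly to those of $e^{-ic_*\xi}$.

Let $\varphi$ be a smooth probability density supported on $[0,\eta]$. Let $\chi$ be smooth and nondecreasing, equal to zero on $(-\infty,\eta]$ and to one on $[2\eta,\infty)$. Define
$$g(u)=\gamma\chi(u)\Big(1-\frac{\eta}{1+u}\Big)(u+c_*+\eta)^{-1/2}\quad(u\ge0),$$
with $g(u)=0$ for $u<0$. For $w\ge0$, put
$$H(w)=\gamma-\sqrt w\,(\nu*\varphi*g)(w),\qquad H_\infty(w)=\gamma-\sqrt w\,(\varphi*g)(w-c_*).$$
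Our function is $f(v)=H(v^2/\Lambda)$.

We first bound $H_\infty$. If $u=w-c_*-t$ with $0\le t\le\eta$, then $u\le w$ and $w\le u+c_*+\eta\le w+\eta$. Together with $c_*\le4/\pi$, this gives
$$\frac{\gamma\eta}{1+w}\le H_\infty(w)\le\gamma\quad(w\ge0),\qquad H_\infty(w)\le\frac{3\eta}{w}\quad(w\ge c_*+3\eta). \tag{8}$$

Next, taking Fourier transforms shows that $\nu*\varphi-\varphi(\cdot-c_*)$ tends to zero in the Schwartz space as $\Lambda\to\infty$. Its integral is zero because $B(0)=1$, so its primitive also tends to zero in that space. Convolving the primitive with $g'$, which is $O\{(1+|u|)^{-3/2}\}$, gives
$$\sup_{w\ge0}(1+w)|H(w)-H_\infty(w)|\to0 .$$
By (8), for small $\varepsilon$ we have $0\le f\le1$, and
$$\frac1{\sqrt\Lambda}\int f=\int_0^\infty\frac{H(w)}{\sqrt w}\,dw\le2\gamma\sqrt{c_*+3\eta}+\frac{6\eta}{\sqrt{c_*}}+o(1). \tag{9}$$

To check the coverage, let $z=\Lambda/(2\sigma^2)$, and let hats denote Laplace transforms. A change of variables gives
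$$Ef(\sigma Z)-\gamma=-\sqrt{z/\pi}\,B(z)\hat\varphi(z)\hat g(z).$$
Since $\hat\varphi(z)\le1$ and $\hat g(z)\le c_*^{-1/2}e^{-\eta z}/z$, the absolute value is at most $|B(z)|e^{-\eta z}$ for $z\ge\Lambda/2$ and large $\Lambda$. On $[\Lambda a,\Lambda b]$, this is $o(\varepsilon)$ by (7). If $\beta=1$ and $z>\Lambda b$, it is at most $\varepsilon^2$. Also, $f(0)=\gamma$. Thus, for small $\varepsilon$,
$$|Ef(\sigma Z)-\gamma|\le\varepsilon/2\qquad\text{for all }\sigma^2\in[1-\beta,1].$$

*Step 4: the procedure.* Fix $\varepsilon$ and this $f$, which is continuous and $O(v^{-2})$. Use the Bernoulli design, draw a uniform variable $U$, and report
$$\mathcal C=\{D/N: |D|\le N,\ U\le f((X-D)/\sqrt N)\}.$$
By (1), the coverage is $Ef(R_n/\sqrt N)$. By the central limit theorem, this differs from $Ef(\sqrt{n/N}\,Z)$ by $o(1)$, uniformly in $n\le N$. So (2) holds for large $N$. The expected size is at most
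$$N^{-1}\sum_{j\in\mathbb Z}f(j/\sqrt N)\sim N^{-1/2}\int f .$$
Apply (9), and let $\varepsilon\to0$ and then $\eta\to0$. ∎

### Proof of Theorem 3

*Upper bound.* The emulator can be run from disjoint random sets $A$ and $B$ as in Lemma A.4. If the sets were independent instead, its output would have law exactly $Q_\theta$. The disjoint pair is the independent pair conditioned on an event of probability at least $1-m_1m_0/N$. Hence $\mathrm{TV}(P_\theta,Q_\theta)\le m_1m_0/N$.

For finite $K$, the output is a randomized function of the counts, so Lemma A.4 gives
$$\mathrm{TV}(P_\theta,Q_\theta)\le\mathrm{TV}(P',Q')\le\tfrac12\{(1-\kappa^2)^{-(K-1)}-1\}^{1/2}.$$
Note that $\kappa^2\le4m_1m_0/N^2$. If $K\kappa^2\le1/2$, the bound is at most $(2Km_1m_0)^{1/2}/N$. Otherwise, $3(Km_1m_0)^{1/2}/N>1$.

*Lower bound.* Let $J=\min(\lfloor K/2\rfloor,N)$. Divide the units into $J$ strata whose sizes $L_j$ differ by at most one, and give each unit an independent fair sign $\xi_i$. For a unit in stratum $j$, put $Y_i(1)=(j,\xi_i)$ and $Y_i(0)=(j,\pm\xi_i)$. The two choices of sign define priors $\Pi_+$ and $\Pi_-$.

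Under either prior, every assignment reveals a fresh fair sign. Every procedure therefore has the same output law under both. If $M_\pm$ is the mixture of $Q_\theta$ under $\Pi_\pm$, the triangle inequality gives
$$2\delta\ge\mathrm{TV}(M_+,M_-). \tag{10}$$

Let $h_k(x)$ be the expected majority of $k$ independent signs with mean $x$, with ties broken by a fair coin. The majority is the likelihood ratio test between means $x$ and $-x$. So $h_k(x)$ has the sign of $x$, and Lemma A.3 gives $|h_k(x)|\ge\min(1,\sqrt k|x|)/5$.

Condition on the stratum labels in the two independent samples, which have the same law under $M_+$ and $M_-$. Let $k_j$ and $l_j$ be the numbers of treated and control draws from stratum $j$. Let $\sigma_j$ be the product of the two majorities in that stratum, and let $x_j$ be the stratum average of the $\xi_i$. Under $M_\pm$, the $\sigma_j$ are independent with means $\pm e_j$, where
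$$e_j=E\{h_{k_j}(x_j)h_{l_j}(x_j)\}.$$
The Paley–Zygmund inequality gives $P\{x_j^2\ge1/(2L_j)\}\ge1/12$. Hence
$$e_j\ge\frac{\{(k_j\wedge L_j)(l_j\wedge L_j)\}^{1/2}}{600L_j}.$$
Put $S=\sum_j(k_j\wedge L_j)(l_j\wedge L_j)$. Since $L_j\le2N/J$, Lemma A.3 and (10) give
$$\delta\ge c\,E\min(1,J\sqrt S/N). \tag{11}$$

Let $q_j=L_j/N$ and $\lambda=m_1m_0\sum q_j^2$, so that $m_1m_0/J\le\lambda\le2m_1m_0/J$. The number of distinct units drawn from stratum $j$ in the treated sample is at most $k_j\wedge L_j$. Its mean is $L_j\{1-(1-1/N)^{m_1}\}\ge3m_1q_j/4$. The control sample is independent and satisfies the analogous bound, so $ES\ge9\lambda/16$.

Also, $S\le\sum k_jl_j$, the number of treated–control pairs of draws that fall in a common stratum. Using $\sum q_j^3\le2(\sum q_j^2)^2$, we obtain
$$ES^2\le\lambda+m_1m_0(m_1+m_0-2)\sum q_j^3+\lambda^2\le\lambda+3\lambda^2 .$$
By the Paley–Zygmund inequality and the integrality of $S$, we have $S\ge\max(1,9\lambda/32)$ with probability at least $c\min(1,\lambda)$.

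If $\lambda\le1$, then (11) gives $\delta\ge c\lambda J/N\ge cm_1m_0/N$. If $\lambda>1$, it gives $\delta\ge c\min\{1,(Jm_1m_0)^{1/2}/N\}$. Since either $J\ge K/3$ or $J=N$, both bounds are at least $c\rho$. ∎

### Proof of Theorem 4

(i) Let $q$ be the stated probability. Draw the two samples of units conditionally on their having no unit in common, and assign the treatments accordingly. This shows that $\delta\le q$.

Conversely, let the $2N$ potential outcomes be independent and uniform on $M$ values. Consider the event that, for some $i$, the treated sample contains the value $Y_i(1)$ and the control sample contains the value $Y_i(0)$. Its probability under $Q_\theta$ is at least $q$. For any procedure, each unit has a potential outcome that is not revealed and is independent of the output. The probability of the event, averaged over the prior, is then at most $N(m_1+m_0)/M$. Let $M\to\infty$.

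(ii) By Lemma A.4, the emulator has error at most
$$\tfrac12\kappa\,E|U_1|\,E|U_0|+O(\kappa^2).$$
Here $\kappa\sim\sqrt{m_1m_0}/N$. The Hypergeometric central limit theorem gives $E|U_t|\to\sqrt{2/\pi}$, uniformly in $p_t\in[\eta,1-\eta]$. This proves the upper bound.

For the lower bound, use (10) with one stratum. The priors put exponentially small mass outside the restricted class, so
$$2\delta\ge E\{h_{m_1}(x)h_{m_0}(x)\}-o(1/N),\qquad x=R_N/N .$$
We have
$$h_{2k+2}=h_{2k+1},\qquad h'_{2k+1}(x)=(2k+1)\binom{2k}{k}4^{-k}(1-x^2)^k .$$
Thus $h_{m_t}(x)\sim(2m_t/\pi)^{1/2}x$ uniformly on $|x|\le M/\sqrt N$, for each fixed $M$. The product $h_{m_1}h_{m_0}$ is nonnegative. Restricting the expectation to this range and letting $M\to\infty$ gives $2\delta\ge\{1-o(1)\}(2/\pi)\sqrt{m_1m_0}/N$.

(iii) In the same construction, $h_{N/2}(R_N/N)$ converges in distribution to $2\Phi(Z/\sqrt2)-1$, where $\Phi$ is the standard Normal distribution function. By the bivariate Normal orthant formula, the second moment of this limit is $(2/\pi)\arcsin(1/3)$. ∎

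### Proof of Theorem 5

Use the priors $\Pi_\pm$ from the proof of Theorem 3, with $J$ strata of size $L$. Under $\Pi_+$, we have $\Delta=0$. Under $\Pi_-$, we have $\tau_j=x_j$, so $\Delta$ has mean $1/L$ and variance at most $2/(JL^2)$. By Chebyshev's inequality, $\Delta\ge1/(2L)$ with probability at least $1-8/J$. Every procedure has the same output law under the two priors, which proves the first claim.

For the second claim we may assume $t\ge64$. We use a collision statistic of the kind studied by Chan et al. (2014). For each $k\le m$, choose an arm $W_k$ by a fair coin and take the $k$th observation of that arm, with stratum $I_k$ and outcome $Y_k$. Put $Z_k=(2W_k-1)(2Y_k-1)$. Then $I_k$ is uniform and $E(Z_k\mid I_k=j)=\tau_j$. The U-statistic
$$T=\frac{J}{m(m-1)}\sum_{k\ne l}Z_kZ_l\,1_{\{I_k=I_l\}}$$
has mean $\Delta$ and variance at most $4\Delta/m+2J/\{m(m-1)\}$. Reject when $T>1/(4L)$. By Chebyshev's inequality, the two error probabilities sum to at most
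$$\frac{32L}{m}+\frac{128JL^2}{m^2}\le\frac{32}{t}+\frac{128}{t^2}\le\frac{64}{t}.\qquad∎$$

## References

Abadie, A., Athey, S., Imbens, G. W., and Wooldridge, J. M. (2020). Sampling-based versus design-based uncertainty in regression analysis. *Econometrica*, **88**, 265–296.

Aronow, P. M., Green, D. P., and Lee, D. K. K. (2014). Sharp bounds on the variance in randomized experiments. *The Annals of Statistics*, **42**, 850–871.

Chan, S.-O., Diakonikolas, I., Valiant, G., and Valiant, P. (2014). Optimal algorithms for testing closeness of discrete distributions. *Proceedings of the ACM–SIAM Symposium on Discrete Algorithms*, 1193–1203.

Chen, J., Roth, J., and Spiess, J. (2025). Testing monotonicity in a finite population. arXiv:2512.25032.

Copas, J. B. (1973). Randomization models for the matched and unmatched $2\times2$ tables. *Biometrika*, **60**, 467–476.

Cornfield, J. (1959). Principles of research. *American Journal of Mental Deficiency*, **64**, 240–252.

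Diaconis, P. (1988). *Group Representations in Probability and Statistics*. Institute of Mathematical Statistics: Hayward, CA.

Diaconis, P. and Freedman, D. (1980). Finite exchangeable sequences. *The Annals of Probability*, **8**, 745–764.

Ding, P. and Dasgupta, T. (2016). A potential tale of two-by-two tables from completely randomized experiments. *Journal of the American Statistical Association*, **111**, 157–168.

Ding, P., Li, X., and Miratrix, L. W. (2017). Bridging finite and super population causal inference. *Journal of Causal Inference*, **5**, 20160027.

Ding, P. and Miratrix, L. W. (2019). Model-free causal inference of binary experimental data. *Scandinavian Journal of Statistics*, **46**, 200–214.

Hull, P. (2026). Robust experimental design and estimation with bounded potential outcomes. arXiv:2608.09812.

Kontorovich, A. (2024). On the tensorization of the variational distance. arXiv:2409.10368.

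Le Cam, L. (1964). Sufficiency and approximate sufficiency. *The Annals of Mathematical Statistics*, **35**, 1419–1455.

Li, X. and Ding, P. (2016). Exact confidence intervals for the average causal effect on a binary outcome. *Statistics in Medicine*, **35**, 957–960.

Lovász, L. (1979). On the Shannon capacity of a graph. *IEEE Transactions on Information Theory*, **25**, 1–7.

Manski, C. F. (1990). Nonparametric bounds on treatment effects. *American Economic Review*, **80**, 319–323.

Neyman, J. (1923). On the application of probability theory to agricultural experiments. Translated in *Statistical Science*, **5**, 465–480.

Ransford, T. (1995). *Potential Theory in the Complex Plane*. Cambridge University Press: Cambridge.

Rigdon, J. and Hudgens, M. G. (2015). Randomization inference for treatment effects on a binary outcome. *Statistics in Medicine*, **34**, 924–935.

Robins, J. M. (1988). Confidence intervals for causal parameters. *Statistics in Medicine*, **7**, 773–785.

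Saff, E. B. and Totik, V. (1997). *Logarithmic Potentials with External Fields*. Springer: Berlin.

Scheffé, H. (1943). On solutions of the Behrens–Fisher problem, based on the $t$-distribution. *The Annals of Mathematical Statistics*, **14**, 35–44.

Stam, A. J. (1978). Distance between sampling with and without replacement. *Statistica Neerlandica*, **32**, 81–91.

Stevens, W. L. (1950). Fiducial limits of the parameter of a discontinuous distribution. *Biometrika*, **37**, 117–129.

Sudijono, T., Dobriban, E., and Tchetgen Tchetgen, E. (2026a). Sharp minimax theory for randomized experiments. arXiv:2608.13822.

Sudijono, T., Dobriban, E., and Tchetgen Tchetgen, E. (2026b). On the validity of Fisher randomization tests under the weak null. arXiv:2611.24821.
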